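# Splitting the homology action of an exotic torus: a short proof and a corrected criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a homotopy torus of dimension $d\ne4$. We give a short proof that $\pi_0\mathrm{Diff}^+(M)\to \mathrm{SL}_d(\mathbb Z)$ is split surjective if and only if $M\cong T^d\#\Sigma$ for a homotopy sphere $\Sigma$ with $\eta\cdot\Sigma=0$. The proof rests on one framed bordism and does not compute the mapping class group of any torus. Bustamante, Krannich, Kupers and Tshishiku stated this theorem with the condition "$\eta\cdot\Sigma$ is divisible by 2". Our result strengthens their "only if" direction and shows that their "if" direction fails in dimensions 10 and 17.

## 1. Introduction

A *homotopy $d$-torus* is a closed smooth manifold homotopy equivalent to $T^d=\mathbb R^d/\mathbb Z^d$. Write $\mathrm{Mod}(M)=\pi_0\mathrm{Diff}^+(M)$ and $\Gamma=\mathrm{SL}_d(\mathbb Z)$. The action on $H_1(M)\cong\mathbb Z^d$ gives a homomorphism $\mathrm{Mod}(M)\to\Gamma$.

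For $d\geq5$, the group $\Theta_d$ of homotopy spheres is $\pi_d(\mathrm{Top}/\mathrm O)$. Precomposition with the Hopf map $\eta$ sends $\Sigma\in\Theta_d$ to an element $\eta\cdot\Sigma\in\Theta_{d+1}$. This is the Milnor–Munkres–Novikov pairing with $\eta$ (see [Br] and §6.1). For $d\le3$, every homotopy sphere is standard and $\eta\cdot\Sigma=0$.

### The previous result

The main theorem of Bustamante, Krannich, Kupers and Tshishiku [BKKT, Theorem A] reads as follows.

> For a homotopy torus $M$ of dimension $d\neq4$, the map $\mathrm{Mod}(M)\to\Gamma$ is split surjective if and only if $M$ is diffeomorphic to $T^d\#\Sigma$ for some $\Sigma\in\Theta_d$ such that $\eta\cdot\Sigma$ is divisible by 2 in $\Theta_{d+1}$.

Theirs is the only argument I know of. It first determines the whole group $\mathrm{Mod}(T^d\#\Sigma)$, using:

- the computation of $\mathrm{Mod}(T^d)$ by Hatcher [Ha] and Hsiang–Sharpe [HS], which rests on non-simply-connected pseudoisotopy theory;
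- product and connected-sum formulas for collar twists, and a comparison with block homeomorphisms;
- the Kreck–Levine identification of the collar twist of a homotopy sphere;
- a computation of point-pushing maps;
- the second homology of $\mathrm{SL}_d(\mathbb Z)$.

### What is new

The quoted statement cannot be proved as it stands, because its "if" direction is false. We prove the correct equivalence in the same generality.

**Theorem 1.** *Let $M$ be a homotopy torus of dimension $d\ne4$. Then $\mathrm{Mod}(M)\to\Gamma$ is split surjective if and only if $M$ is diffeomorphic to $T^d\#\Sigma$ for some $\Sigma\in\Theta_d$ with $\eta\cdot\Sigma=0$.*

**Theorem 2.** *For $d=10$ and $d=17$ there is $\Sigma\in\Theta_d$ such that $\eta\cdot\Sigma$ is divisible by 2, but $\mathrm{Mod}(T^d\#\Sigma)\to\Gamma$ does not split.*

Theorem 1 implies the quoted "only if" direction in every dimension. It gives the quoted "if" direction in every case where that direction is true. The discrepancy comes from one algebraic step in [BKKT], identified in §6.3. I know of no earlier correction.

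The proof of Theorem 1 occupies §§3–5 and uses none of the five ingredients listed above. Beyond textbook topology and the classification of tori in dimensions at most 3, it needs only the three classical results of §2. All three are also used in [BKKT].

Both directions follow from one formula, Proposition 4. For two particular commuting matrices, if the commutator of their lifts to $\mathrm{Mod}(T^d\#\Sigma)$ is supported in a disc, then it represents $\eta\cdot\Sigma$.

### Credit

Lemma 5 follows the argument of [BKKT, Lemma 3.1], and the use of the double cover of $\Gamma$ also comes from [BKKT]. We prove everything we need about both. Commuting diagonal matrices with non-commuting spin lifts are applied to exotic tori in [BT], where the obstruction is deduced from the computation in [BKKT].

Detecting a connected summand by stably splitting off the top cell of a framed manifold is an old device; see [FJ]. Krannich [Kr] detects collar twists of highly connected manifolds by multiplication with $\eta$ in bordism. The holonomy calculation in §4 is the one in [Mi1].

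## 2. Classical inputs

Two homeomorphisms $M\to N$ are *concordant* if they are the two ends of a homeomorphism $M\times[0,1]\to N\times[0,1]$.

**(R) Rigidity of tori.** A homotopy $n$-torus with $n\ge5$ is homeomorphic to $T^n$ [HW]. A homeomorphism of $T^n$ homotopic to the identity is concordant to the identity; [La] gives an elementary proof. Since $T^n$ is aspherical, it follows that two homeomorphisms $M\to T^n$ which agree on $H_1$ are concordant.

**(S) Smoothing theory** [KS, Essays IV and V], [BV]. The space $\mathrm{Top}/\mathrm O$ is a connected infinite loop space. Let $E$ be its spectrum, so that $E^0(X)=[X,\mathrm{Top}/\mathrm O]$ and $\pi_nE=\Theta_n$ for $n\ge5$.

A homeomorphism $h\colon M\to N$ of compact smooth manifolds has a class $\delta(h)\in E^0(N)$. It is the stable vector bundle $(h^{-1})^*TM-TN$ with the topological trivialisation given by $h$. This class is a concordance invariant and vanishes for diffeomorphisms. It satisfies

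$$\delta(h|_{\partial M})=\delta(h)|_{\partial N},\qquad \delta(h\times \mathrm{id}_{S^1})=\mathrm{pr}^*\delta(h),\qquad \delta(f'hf)=(f'^{-1})^*\delta(h),$$

where $f$ and $f'$ are diffeomorphisms.

Suppose that $N$ is closed, connected and oriented of dimension $n\ge5$, and that $h$ preserves orientation. Then $\delta(h)$ determines $M$ up to diffeomorphism. Replacing $M$ by the homeomorphic manifold $M\#\Sigma$ adds $c^*\Sigma$ to $\delta(h)$, where $c\colon N\to S^n$ has degree one.

**(C) The theorems of Smale and Cerf** [Mi2, §9], [Ce]. Let $d\ge5$. The complement of an open disc in a homotopy $d$-sphere is diffeomorphic to $D^d$.

For a diffeomorphism $g$ of $D^d$ supported in the interior, let $\Sigma_g$ be obtained from $S^{d+1}$ by cutting along an equatorial $d$-disc and regluing by $g$. Then $g\mapsto\Sigma_g$ is an isomorphism $\pi_0\mathrm{Diff}_\partial(D^d)\to\Theta_{d+1}$.

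## 3. An invariant of homotopy tori

Let $X$ be a closed framed $n$-manifold. The Pontryagin–Thom construction gives a stable map $S^n\to X_+$. A class $x\in E^0(X)$ is a stable map $X_+\to E$. Denote the composite by

$$\int_Xx\in\pi_nE.$$

This is additive in $x$, and it depends on the framing only up to homotopy. We always give tori their translation-invariant framing, called the *Lie framing*. Three standard properties follow from the construction.

1. We have $\int_Xc^*\theta=\theta$ for $\theta\in\pi_nE$, because the composite $S^n\to X_+\to S^n$ has degree one.
2. If $X=\partial Y$ as framed manifolds and $x$ extends over $Y$, then $\int_Xx=0$, because $S^n\to X_+\to Y_+$ is null.
3. We have $\int_{X\times S^1}\mathrm{pr}^*x=\eta\cdot\int_Xx$, because the Lie-framed circle represents $\eta$.

For an oriented homotopy $n$-torus $M$ with $n\ge5$, choose an orientation-preserving homeomorphism $h\colon M\to T^n$ and put

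$$\sigma(M)=\int_{T^n}\delta(h)\in\Theta_n.$$

**Lemma 3.** *The element $\sigma(M)$ depends only on the oriented diffeomorphism type of $M$, and*

$$\sigma(T^n)=0,\qquad \sigma(M\#\Sigma)=\sigma(M)+\Sigma,\qquad \sigma(M\times S^1)=\eta\cdot\sigma(M).$$

*Proof.* By (R), any other choice of $h$ is concordant to $Ch$ for some $C\in\mathrm{SL}_n(\mathbb Z)$. Its class is therefore $(C^{-1})^*\delta(h)$. The diffeomorphism $C$ changes the Lie framing by a constant matrix of positive determinant. It thus preserves the framing up to homotopy, and the integral is unchanged. The three formulas follow from (S) and properties 1 and 3. ∎

## 4. The commutator formula

Let $d\ge5$. Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in the universal cover of $\mathrm{GL}_d^+(\mathbb R)$. The kernel of $\widetilde\Gamma\to\Gamma$ is a central subgroup $\{1,z\}$ of order two. Consider the commuting matrices

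$$A=\mathrm{diag}(1,-1,-1,1,\dots,1),\qquad B=\mathrm{diag}(-1,1,-1,1,\dots,1).$$

They lie in $\mathrm{SO}(3)$ and lift to the unit quaternions $i$ and $j$, whose commutator is $-1$. Hence any lifts $\tilde A,\tilde B\in\widetilde\Gamma$ satisfy

$$[\tilde A,\tilde B]=z. \tag{$*$}$$

Let $M$ be a homotopy $d$-torus. Fix a homeomorphism $h\colon M\to T^d$, and use it to orient $M$ and to identify $H_1(M)$ with $\mathbb Z^d$.

**Proposition 4.** *Let $a,b\in\mathrm{Diff}^+(M)$ induce $A,B$ on $H_1(M)$. Suppose that $[a,b]$ is isotopic to a diffeomorphism $g$ supported in the interior of an embedded $d$-disc. Then*

$$\Sigma_g=\eta\cdot\sigma(M).$$

*Proof.* Let $P$ be a 2-torus with an open disc removed, viewed as a disc with two bands attached. Its fundamental group is free on two generators, and its boundary represents their commutator.

Let $W\to P$ be the smooth $M$-bundle with monodromies $a$ and $b$. Explicitly, $W$ is obtained from $M\times D^2$ by attaching two copies of $M\times[0,1]\times J$, where $J$ is an interval. On the $M$ factor, each copy is attached by the identity at the end $0$, and by $a$ or $b$ respectively at the end $1$. Let $p\colon N\to P$ be the $T^d$-bundle built in the same way from $A$ and $B$.

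*Step 1: $W$ is homeomorphic to $N$.*

On $M\times D^2$ use $h\times\mathrm{id}$. The homeomorphisms $h$ and $A^{-1}ha$ agree on $H_1$, so (R) gives a concordance between them. Over the first band use this concordance times $\mathrm{id}_J$. Over the second band do the same with $h$ and $B^{-1}hb$. These maps respect the gluings, so they define a homeomorphism $H\colon W\to N$. It need not preserve fibres.

*Step 2: $N$ has a framing whose boundary is the Lie-framed torus $T^{d+1}$.*

Let $V\to P$ be the flat vector bundle with holonomies $A$ and $B$. Then $TN=p^*(V\oplus TP)$. Since $[A,B]=1$, parallel transport identifies $\partial N$ with $T^d\times\partial P=T^{d+1}$.

The Lie framing of $\partial N$, together with the outward normal, is pulled back from a framing of $(V\oplus TP)|_{\partial P}$. That framing consists of a parallel frame of $V$ and the tangent and outward normal vectors of $\partial P$. It suffices to extend it over $P$.

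Both $V$ and $TP$ are orientable and $P\simeq S^1\vee S^1$, so we may trivialise both bundles, compatibly with the given frames at a point of $\partial P$. The boundary framing then becomes a loop in

$$\mathrm{GL}_d^+(\mathbb R)\times \mathrm{GL}_2^+(\mathbb R)\subset \mathrm{GL}_{d+2}^+(\mathbb R).$$

In the trivialisation of $V$, parallel transport along a based loop in $P$ is a path in $\mathrm{GL}_d^+(\mathbb R)$ starting at $1$. These paths lift the holonomy to a homomorphism $\pi_1P\to\widetilde\Gamma$. By $(*)$, this homomorphism sends $\partial P$ to $z$. So the first component of our loop is essential.

By the Poincaré–Hopf theorem, the second component has winding number $\pm\chi(P)$, which is odd.

The two contributions cancel in $\pi_1\mathrm{GL}_{d+2}^+(\mathbb R)=\mathbb Z/2$. The loop is therefore null-homotopic, and the framing extends over $P$.

*Step 3: compute $\sigma(\partial W)$ in two ways.*

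The class of the homeomorphism $H|_{\partial W}\colon\partial W\to T^{d+1}$ extends to the class $\delta(H)$ on $N$. By Step 2 and property 2,

$$\sigma(\partial W)=0.$$

On the other hand, $\partial W$ is the mapping torus of $[a,b]$, so it is diffeomorphic to the mapping torus of $g$. The latter is obtained from $M\times S^1$ by cutting along a $d$-disc in one fibre and regluing by $g$. This takes place inside a $(d+1)$-ball, and it is the operation that defines $\Sigma_g$. Thus

$$\partial W\cong(M\times S^1)\#(\pm\Sigma_g),$$

where the sign depends on orientation conventions. Lemma 3 gives $0=\eta\cdot\sigma(M)\pm\Sigma_g$. The sign is irrelevant because $2\eta=0$. ∎

## 5. Proof of Theorem 1

For $d\le3$, every homotopy torus is diffeomorphic to $T^d$. For $d=3$ this follows from [Wa] and the Poincaré conjecture. The linear action then gives a splitting, and the theorem holds. From now on let $d\ge5$.

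### Necessity

**Lemma 5.** *If $\mathrm{Mod}(M)\to\Gamma$ is surjective, then $M\cong T^d\#\Sigma$ for some $\Sigma\in\Theta_d$.*

*Proof.* Put $x=\delta(h)\in E^0(T^d)$. If $f\in\mathrm{Diff}^+(M)$ induces $C\in\Gamma$, then $hf$ and $Ch$ are concordant by (R). Hence $x=(C^{-1})^*x$, and so $x$ is $\Gamma$-invariant.

Let $F^r\subset E^0(T^d)$ consist of the classes that vanish on the $(r-1)$-skeleton of the product cell structure. Since $\mathrm{Top}/\mathrm O$ is connected, $x\in F^1$. Stably, $T^d_+=(S^1_+)^{\wedge d}\simeq(S^0\vee S^1)^{\wedge d}$ is a wedge of spheres, so the Atiyah–Hirzebruch spectral sequence collapses. By its naturality there are $\Gamma$-equivariant isomorphisms

$$F^r/F^{r+1}\cong H^r(T^d;\pi_rE)=\mathrm{Hom}(\Lambda^r\mathbb Z^d,\pi_rE).$$

For $0<r<d$, every invariant element $\varphi$ of this group is zero. To see this, write a basis monomial as $e_i\wedge w$, and choose an index $j$ that does not occur in it. The elementary matrix $e_j\mapsto e_j+e_i$ fixes $w$, so

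$$\varphi(e_j\wedge w)=\varphi(e_j\wedge w)+\varphi(e_i\wedge w).$$

Hence $\varphi(e_i\wedge w)=0$.

By induction on $r$ we get $x\in F^d$. This means that $x=c^*\Sigma$ for some $\Sigma\in\pi_dE=\Theta_d$. By (S), $M\cong T^d\#\Sigma$. ∎

Now suppose that $\mathrm{Mod}(M)\to\Gamma$ has a section $s$. By Lemma 5 we may take $M=T^d\#\Sigma$, and then $\sigma(M)=\Sigma$ by Lemma 3. Let $a$ and $b$ represent $s(A)$ and $s(B)$. Their commutator is isotopic to the identity. Proposition 4 with $g=\mathrm{id}$ gives $\eta\cdot\Sigma=0$.

### Sufficiency

**Lemma 6.** *For every $\Sigma\in\Theta_d$ there is a homomorphism $\rho\colon\widetilde\Gamma\to\mathrm{Mod}(T^d\#\Sigma)$, compatible with the maps to $\Gamma$, such that $\rho(z)$ has a representative supported in the interior of a disc.*

*Proof.* Let $D\subset\operatorname{int}D'$ be small round discs centred at $0\in T^d$. Let $\mathcal D$ be the group of diffeomorphisms of $T^d$ that fix $D$ pointwise. Let $\mathcal H$ be the group of pairs $(f,\gamma)$, where $f\in\mathrm{Diff}^+(T^d)$ fixes $0$ and $\gamma$ is a path in $\mathrm{GL}_d^+(\mathbb R)$ from $1$ to $df_0$. Paths are multiplied pointwise.

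Restriction to $D$ is a fibration from $\mathrm{Diff}^+(T^d,0)$ to the space of orientation-preserving embeddings $(D,0)\to(T^d,0)$, by isotopy extension [Pa]. Its fibre is $\mathcal D$. The derivative at $0$ is a homotopy equivalence from this embedding space to $\mathrm{GL}_d^+(\mathbb R)$, and $\mathcal H$ is the homotopy fibre of the composite map. Hence the homomorphism $\mathcal D\to\mathcal H$, $f\mapsto(f,\mathrm{const})$, is an isomorphism on $\pi_0$.

An element of $\widetilde\Gamma$ is a matrix $C\in\Gamma$ together with a homotopy class of paths from $1$ to $C$. Letting $C$ act linearly on $T^d$ gives a homomorphism $\widetilde\Gamma\to\pi_0\mathcal H$. Form the connected sum with $\Sigma$ inside $\operatorname{int}D$, and extend elements of $\mathcal D$ by the identity. This defines

$$\rho\colon\ \widetilde\Gamma\longrightarrow\pi_0\mathcal H\cong\pi_0\mathcal D\longrightarrow\mathrm{Mod}(T^d\#\Sigma).$$

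It induces the correct action on $H_1(T^d\#\Sigma)=H_1(T^d\setminus\operatorname{int}D)=\mathbb Z^d$.

The element $z$ gives the pair $(\mathrm{id},\gamma)$, where $\gamma$ is a smooth essential loop in $\mathrm{SO}(d)$. Choose a smooth radial function $\lambda\colon D'\to[0,1]$ that equals $1$ on $D$ and $0$ near $\partial D'$. For $s\in[0,1]$ put

$$\tau_s(v)=\gamma(s\lambda(v))^{-1}v\qquad(v\in D'),$$

and extend by the identity. The pairs $\big(\tau_s,\ t\mapsto\gamma(st)^{-1}\gamma(t)\big)$ form a path in $\mathcal H$ from $(\mathrm{id},\gamma)$ to $(\tau_1,\mathrm{const})$, and $\tau_1\in\mathcal D$. So $\rho(z)$ has a representative supported in the interior of $D'\#\Sigma$. This is a disc by (C). ∎

Now let $M=T^d\#\Sigma$, and let $g$ be the representative of $\rho(z)$ from Lemma 6. Let $a$ and $b$ represent $\rho(\tilde A)$ and $\rho(\tilde B)$. By $(*)$, the commutator $[a,b]$ is isotopic to $g$. Proposition 4 gives

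$$\Sigma_g=\eta\cdot\Sigma. \tag{$**$}$$

If $\eta\cdot\Sigma=0$, then $g$ is isotopic to the identity by (C). Hence $\rho(z)=1$, and $\rho$ descends to a section $\Gamma\to\mathrm{Mod}(M)$. This proves Theorem 1. ∎

## 6. Comparison with the earlier criterion

Nothing in this section is needed for Theorem 1.

### 6.1 The two definitions of the pairing agree

The Milnor–Munkres–Novikov pairing is often defined by a commutator rather than by composition. The agreement of the two definitions is classical. It also follows from $(**)$, as we now check, so the discrepancy with [BKKT] is not a matter of conventions.

Write $\Sigma=D^d\cup_fD^d$, where $f\in\mathrm{Diff}(S^{d-1})$ is supported in the interior of a hemisphere $D^{d-1}$. Let $\gamma_t$ be an essential loop in $\mathrm{SO}(d-1)$, constant near its ends, acting on $S^{d-1}$ and preserving this hemisphere. The commutator definition gives the sphere $\Sigma_k$, where

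$$k(t,v)=\big(t,\ \gamma_t^{-1}f^{-1}\gamma_tf(v)\big)\qquad\text{on }[0,1]\times D^{d-1}.$$

The disc $D'\#\Sigma$ is $D^d\cup_f([0,1]\times S^{d-1})$, and we may take $g$ to be $(t,v)\mapsto(t,\gamma_tv)$ on the collar. Identify this disc with the standard one by applying $\mathrm{id}\times f^{-1}$ to the collar. Then $g$ becomes $(t,v)\mapsto(t,f^{-1}\gamma_tf(v))$.

In the standard disc, the twist $(t,v)\mapsto(t,\gamma_t^{-1}v)$ is isotopic to the identity relative to the boundary, by an isotopy of the form $\tau_s$. Composing with this twist turns $g$ into $k$. Hence $\Sigma_k=\pm\Sigma_g=\eta\cdot\Sigma$.

### 6.2 Proof of Theorem 2

By the necessity argument in §5, it suffices to find $\Sigma$ such that $\eta\cdot\Sigma$ is nonzero and divisible by 2. We use the exact homotopy sequences of

$$\mathrm O\to\mathrm{Top}\to\mathrm{Top}/\mathrm O\qquad\text{and}\qquad \mathrm{Top}\to \mathrm G\to \mathrm G/\mathrm{Top}.$$

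Here $\pi_n\mathrm G$ is the stable stem $\pi_n^s$, and in the degrees below precomposition with $\eta$ corresponds to multiplication by $\eta$. We need the following classical values.

- $\pi_n(\mathrm G/\mathrm{Top})=0$ for odd $n$, and $\pi_{18}(\mathrm G/\mathrm{Top})=\mathbb Z/2$ [KS].
- $\pi_{11}\mathrm O=\mathbb Z$ and $\pi_{18}\mathrm O=0$, by Bott periodicity.
- $\Theta_{11}=\mathbb Z/992$ and $\Theta_{12}=0$ [KM].
- There are $\mu\in\pi_9^s$, $\eta^*\in\pi_{16}^s$ and $\nu^*\in\pi_{18}^s$ with $\eta^2\mu\ne0$ and $\eta^2\eta^*=4\nu^*\ne0$ [To, Chapter XIV].

*Dimension 10.* Lift $\mu$ to $u\in\pi_9\mathrm{Top}$, and let $\Sigma\in\Theta_{10}$ be the image of $u\circ\eta$. The element $u\circ\eta^2\in\pi_{11}\mathrm{Top}$ maps to $\eta^2\mu\ne0$, so it has order exactly two. The exact sequence

$$0=\Theta_{12}\longrightarrow\pi_{11}\mathrm O=\mathbb Z\longrightarrow\pi_{11}\mathrm{Top}\longrightarrow\Theta_{11}$$

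shows that the last map has torsion-free kernel. So $\eta\cdot\Sigma$, the image of $u\circ\eta^2$, has order exactly two in $\mathbb Z/992$. It is therefore $496=2\cdot248$.

*Dimension 17.* Lift $\eta\eta^*$ to $u\in\pi_{17}\mathrm{Top}$, and let $\Sigma\in\Theta_{17}$ be its image. The map $\pi_{18}\mathrm{Top}\to\pi_{18}^s$ is injective, and its image has index at most two. So $2\nu^*$ lifts to an element $w$, and $u\circ\eta=2w\ne0$. Since $\pi_{18}\mathrm O=0$, the map $\pi_{18}\mathrm{Top}\to\Theta_{18}$ is injective. Hence $\eta\cdot\Sigma$ is nonzero and divisible by 2. ∎

Dimension 10 is the first in which the two criteria differ. Indeed, $\Theta_5=\Theta_6=0$, and the groups $\Theta_8=\mathbb Z/2$, $\Theta_9=(\mathbb Z/2)^3$ and $\Theta_{10}=\mathbb Z/6$ have no elements of order four.

### 6.3 The source of the discrepancy

The proof of [BKKT, Lemma 2.5] asserts that $H^2(\Gamma;L)\to H^2(\Gamma;L/2L)$ is an isomorphism for every abelian group $L$. For $d\ge5$ one has $H_1(\Gamma)=0$ and $H_2(\Gamma)=\mathbb Z/2$. The universal coefficient theorem therefore gives

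$$H^2(\Gamma;L)=\mathrm{Hom}(\mathbb Z/2,L).$$

This is the subgroup of $L$ killed by 2, rather than the quotient $L/2L$. For $L=\mathbb Z/4$, the map in question is the zero map $\mathbb Z/2\to\mathbb Z/2$.

The central extension studied in that proof is $(\widetilde\Gamma\times\Theta_{d+1})/\langle(z,\eta\cdot\Sigma)\rangle$. By $(*)$, any lifts of $A$ and $B$ to it have commutator $\eta\cdot\Sigma$. It therefore splits exactly when $\eta\cdot\Sigma=0$, in agreement with Theorem 1.

Consequently, the second case of [BKKT, Theorem D] must be restricted to $\eta\cdot\Sigma=0$. Their results on the non-existence of splittings and actions are unaffected.
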